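\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calE}{\mathcal E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bz}{\mathbf z}
\newcommand{\bd}{\mathbf d}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\Ucl}{U^{\mathrm{cl}}}
\newcommand{\Drig}{\mathbb D^\dagger_{\mathrm{rig}}}
\newcommand{\Lalg}{L_p^{\mathrm{alg}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ch}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
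\newtheorem{note}[theorem]{Note}

\begin{document}

\title{The main conjecture at critical slope for CM modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the critical-slope refinement of an ordinary CM form, the classical $L$-values are carried by a derivative of the $p$-adic $L$-function along the eigencurve. Benois and B\"uy\"ukboduk have proposed a ``thick'' main conjecture for this derivative. We prove the equality of analytic and algebraic $p$-adic $L$-functions which it predicts, up to powers of $p$, to all orders and on a whole neighbourhood of every such point. The proof shows that the defect in Kato's main conjecture is locally constant on the eigencurve. No hypothesis is made on the residual representation or on the ramification index of the weight map.
\end{abstract}

\maketitle

\section{Setup}

\subsection{Introduction}

Let $f$ be a cuspidal newform of weight $k\ge2$ and level $N$ with complex multiplication, and let $p\nmid N$ be an odd prime which splits in the CM field. One root $\beta$ of the Hecke polynomial at $p$ has valuation $k-1$. Lei, Loeffler and Zerbes \cite{LLZ} computed the $p$-adic $L$-function obtained from $\beta$ and Kato's Euler system, and found that it agrees with Bella\"iche's modular symbol construction. It is a product of $k-1$ logarithms and a Katz $p$-adic $L$-function.

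The logarithms force this function to vanish at every character in the range of interpolation. Bella\"iche \cite{Bel} explained where the classical $L$-values have gone. The eigencurve is smooth at the point $x$ attached to $(f,\beta)$, but it is ramified over weight space, with some index $e\ge2$. Expanding the two-variable $p$-adic $L$-function in a local parameter gives
\[ L^{[0]}+L^{[1]}X+L^{[2]}X^2+\cdots, \]
and it is the \emph{secondary} function $L^{[e-1]}$ that has the expected interpolation property. The classical points near $x$ do not have CM, and the computation in \cite{LLZ} gives only the constant term.

Assuming $e=2$, Benois and B\"uy\"ukboduk \cite{BB} constructed $L^{[0]}+L^{[1]}X$ from Beilinson--Kato elements. They conjectured that it generates the module of algebraic $p$-adic $L$-functions of a Selmer complex over the dual numbers \cite[Conjecture 4.5]{BB}. They showed that this thick main conjecture implies the usual main conjecture for the unit root, and remarked that it appears to be stronger.

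We prove that the equality of analytic and algebraic $p$-adic $L$-functions follows from the usual main conjecture for $f$, with $p$ inverted. This holds for every $e$, and on an affinoid neighbourhood of $x$ rather than just to first order (Theorem \ref{thm:equivalence}). For CM forms the result is unconditional (Theorem \ref{thm:main}). We thus obtain a two-variable main conjecture, of the kind proposed by Hansen \cite{Han}, near every critical CM point. As a by-product, every such $f$ is a $p$-adic limit of non-CM, non-ordinary newforms for which Kato's main conjecture holds (Corollary \ref{cor:nonCM}).

The triangulation of the family degenerates at $x$, and we cannot assume that $L^{[0]}$ is a non-zero-divisor. We therefore make the comparison in global Iwasawa cohomology, before imposing any condition at $p$. There Kato's class can be compared with a second class, built from the minors of the cohomology complex, and both classes remain non-zero at $x$ (Theorem \ref{thm:constant}).

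The idea of spreading a main conjecture from one point by means of an Euler system divisibility is due to Greenberg--Vatsal \cite{GV}. It was carried out for Hida families in \cite{EPW,Och}. Zeta elements over universal deformation rings are used for the same purpose in \cite{Nak,FW}, under hypotheses on the residual representation; see also \cite{CLW} for recent work on non-ordinary forms. Our argument is a version of this idea on a small disc, where no residual hypothesis and no vanishing of $\mu$-invariants is needed. The formulation by determinants goes back to Kato and Perrin-Riou \cite{PR}, and the Selmer complexes are of the type introduced by Pottharst \cite{Pot}.

These results fall short of a complete theory of critical points. They are local on the eigencurve. The conjecture of \cite{BB} also contains a non-vanishing assertion, equivalent to that of $L^{[0]}$, which we neither use nor prove. Nor do we prove that $e=2$, or that every $\theta$-critical cusp form has CM.

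\subsection{Notation}

Let $p$ be an odd prime and $L$ a sufficiently large finite extension of $\Qp$, with ring of integers $\calO$ and uniformizer $\varpi$. Write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\Gamma_1$, with $\Delta$ finite and $\Gamma_1\cong\Zp$, and put $\Lambda_L=\calO[[\Gamma]][1/p]$. For $\ell\ne p$, let $\sigma_\ell\in\Gamma$ be the arithmetic Frobenius.

We consider discs $U=\operatorname{Sp}A$, where
\[ A^\circ=\calO\langle X/p^r\rangle,\qquad A=A^\circ[1/p]. \]
The centre $X=0$ is called $x$, and to \emph{shrink} $U$ is to increase $r$. Put $\Lambda_A=A^\circ[[\Gamma]][1/p]$. This is contained in the ring $\calH_A$ of rigid analytic functions on the product of $U$ with the character space of $\Gamma$. We define $\calH_L\supset\Lambda_L$ in the same way. For $y\in U$, with residue field $L_y$, specialization at $y$ is written $a\mapsto a(y)$.

These rings split as products indexed by the characters $\eta$ of $\Delta$, with idempotents $e_\eta$. Once $\eta$ and a generator $1+T$ of $\Gamma_1$ are fixed, we write
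\[ R=e_\eta\Lambda_A=A^\circ[[T]][1/p],\qquad R_y=e_\eta\Lambda_{L_y}. \]
The ring $R_y$ is a principal ideal domain, and $R$ and $e_\eta\calH_A$ are domains.

Let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $Np\infty$. For a representation $V$ of $G_S$ over $L$ or $A$, let $C(V)$ be the complex of continuous $G_S$-cochains with values in $V\otimes\Lambda_L$ or $V\otimes\Lambda_A$. Here $G_S$ acts on the second factor by the inverse of the tautological character, so $C(V)$ computes cyclotomic Iwasawa cohomology. For a newform $g$, we denote by $V_g$ the \emph{dual} of Deligne's representation. Thus the arithmetic Frobenius at a good prime $\ell\neq p$ has trace $a_\ell(g)$ on $V_g$.

\subsection{The eigencurve}\label{sect:eigencurve}

Until Theorem \ref{thm:main}, $f$ is any cuspidal newform of weight $k\ge2$ and level $N$ prime to $p$. We fix a simple root $\beta$ of its Hecke polynomial at $p$, and assume that $\beta\notin p^{\ZZ}$. Both conditions hold if $f$ is ordinary, since the roots then have valuations $0$ and $k-1$ and complex absolute value $p^{(k-1)/2}$.

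The cuspidal eigencurve of tame level $N$ is smooth at the point $x$ attached to $(f,\beta)$ \cite{Bel}, so $x$ is the centre of a disc $U$ in the eigencurve. Let $\Ucl\subset U$ be the set of points $y$ attached to refinements of newforms $f_y$ of level $N$ and weight at least $2$. We use the following standard facts, valid for $U$ small enough.
\begin{itemize}
\item[(a)] The set $\Ucl$ is infinite, and stays so when $U$ is shrunk. The weight map has finite fibres on $U$. The eigenvalues at primes $\ell\ne p$ are interpolated by elements $a_\ell\in A^\circ$, and the $U_p$-eigenvalue by an element $\bb\in A^\circ\cap A^\times$.
\item[(b)] There is a free $A$-module $V$ of rank $2$ with a continuous action of $G_S$, whose fibre at each $y\in\Ucl$ is $V_{f_y}$.
\item[(c)] There is a vector $\nu\in\Drig(V^*)^{\Gamma=1,\,\varphi=\bb}$ which is non-zero in every fibre \cite{KPX,Liu}.
\end{itemize}
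In (c), the submodule generated by $\nu(x)$ need not be saturated. It fails to be so at a critical CM point.

\section{Comparison of zeta elements}

In this section we fix a character $\eta$ of $\Delta$. There are only finitely many, so we may shrink $U$ for each in turn.

\subsection{Division over a disc}

\begin{lemma}\label{lem:division}
Let $b\in R$ with $b(x)\ne0$. After shrinking $U$, the following hold.
\begin{itemize}
\item[(i)] We have $b=\varpi^\mu vQ$, where $\mu\in\ZZ$, $v\in A^\circ[[T]]^\times$, and $Q\in A^\circ[T]$ is monic and congruent to a power of $T$ modulo $\varpi$. In particular $\dim_{L_y}R_y/(b(y))=\deg Q$ for all $y\in U$.
\item[(ii)] If $a\in R$ and $b(y)$ divides $a(y)$ in $R_y$ for all $y\in\Ucl$, then $b$ divides $a$ in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale $b$ by a power of $\varpi$ so that $b(x)$ lies in $\calO[[T]]$ and is non-zero modulo $\varpi$. Choose $c$ with $b\in p^{-c}A^\circ[[T]]$. Every coefficient of $b-b(x)$ vanishes at $X=0$, so on replacing $r$ by $r+c+1$ we get $b-b(x)\in pA^\circ[[T]]$.

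Let $\lambda$ be the order of vanishing of $b(x)\bmod\varpi$ at $T=0$. The coefficient of $T^i$ in $b$ lies in $\varpi A^\circ$ for $i<\lambda$, and is a unit for $i=\lambda$. Weierstrass preparation over the $\varpi$-adically complete ring $A^\circ$ now gives (i).

For (ii), Weierstrass division gives $a=qQ+s$, with $q\in R$ and $s\in A[T]$ of degree less than $\lambda$. For $y\in\Ucl$, the polynomial $s(y)$ is divisible in $R_y$ by the distinguished polynomial $Q(y)$ of degree $\lambda$, so $s(y)=0$. The coefficients of $s$ therefore have infinitely many zeros on $U$, and $s=0$.
\end{proof}

\subsection{Kato's zeta element}

For a newform $g$ of level $N$ and weight at least $2$, let $\bH^i(g)$ be the Iwasawa cohomology of $V_g$ over $\ZZ[1/p]$, as in \cite[\S12.2]{Kato}. Kato defines a linear map $\gamma\mapsto\bz_\gamma$ from $V_g$ to $\bH^1(g)$. Let $Z(g)$ be the submodule generated by its image. These are Tate twists of Kato's modules for the complex conjugate of $g$. The class $e_\eta\bz_\gamma$ depends only on the projection of $\gamma$ to one eigenline of complex conjugation, so it generates $e_\eta Z(g)$ whenever it is non-zero.

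\begin{theorem}[{Kato, \cite[Theorems 12.4 and 12.5]{Kato}}]\label{thm:kato}
The $\Lambda_L$-module $\bH^1(g)$ is free of rank one. The modules $\bH^2(g)$ and $\bH^1(g)/Z(g)$ are torsion, and
\[ \ch\bH^2(g)\quad\text{divides}\quad\ch\bigl(\bH^1(g)/Z(g)\bigr). \]
\end{theorem}

The local term at $p$ in Kato's statement vanishes because $p\nmid N$. By \emph{Kato's main conjecture for $g$} we always mean that these two ideals of $\Lambda_L$ are equal; this is \cite[Conjecture 12.10]{Kato} with $p$ inverted. Equivalently, the \emph{defect}
\[ d_\eta(g)=\dim_L e_\eta\bigl(\bH^1(g)/Z(g)\bigr)-\dim_L e_\eta\bH^2(g)\ \ge0 \]
vanishes for every $\eta$. For ordinary $g$, this is the usual main conjecture for the unit root \cite[\S17.13]{Kato}.

\begin{theorem}\label{thm:rubin}
Kato's main conjecture holds for CM newforms.
\end{theorem}

This comes from the main conjecture for imaginary quadratic fields \cite{Rub,JLK} and the comparison with elliptic units in \cite[\S15]{Kato}. The statement for all CM newforms is \cite[Theorem 2.6]{BT}.

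We also need the interpolation of Kato's classes over $U$, including the case where $U$ is ramified over weight space.

\begin{theorem}[{Benois--B\"uy\"ukboduk, \cite[Theorem A]{BB0}; see also \cite[Chapter 2]{BB}}]\label{thm:BB}
For $U$ small enough, there are $\tilde\bz\in H^1(C(V))$ and $\calE\in\Lambda_A$ such that
\[ \tilde\bz(y)=\calE(y)\,\bz_{\gamma_y}\qquad(y\in\Ucl) \]
for some vectors $\gamma_y\in V_{f_y}$. The element $\calE(x)$ is a non-zero-divisor, and both components $\gamma_x^\pm$ are non-zero.
\end{theorem}

The element $\calE$ collects the Euler factors and auxiliary factors in the construction. Its precise form will not matter.

\subsection{The algebraic zeta element}

\begin{proposition}\label{prop:complex}
After shrinking $U$, the complex $e_\eta C(V)$ is quasi-isomorphic to a complex
\[ R^{m+1}\xrightarrow{\ \partial\ }R^m \]
in degrees $1$ and $2$. For $y\in\Ucl$, the matrix $\partial(y)$ computes $e_\eta C(V_{f_y})$.
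\end{proposition}

\begin{proof}
Choose a basis of $V$ whose specialization at $x$ spans a stable lattice. The matrix entries of $G_S$ are bounded, so they lie in $A^\circ$ after shrinking. As $V_f$ is absolutely irreducible, we may also assume that every fibre of $V$ is absolutely irreducible.

By \cite[\S1]{Pot}, the cohomology complex of the resulting lattice is perfect over $A^\circ[[T]]$, has amplitude $[0,2]$, and commutes with base change. The ring $A^\circ[[T]]$ is complete for the ideal $(\varpi,T)$, and the quotient is a polynomial ring in one variable over a field. Its finitely generated projective modules are therefore free. Hence $e_\eta C(V)$ is represented by a complex $P^0\to P^1\to P^2$ of finite free $R$-modules.

Every maximal ideal of $R$ has residue field finite over $L$, and comes from a point $y\in U$ and a character $\kappa$ of $\Gamma$. The twist of the fibre $V_y$ by $\kappa^{-1}$ has no invariants. Thus $P^0\to P^1$ is injective modulo every maximal ideal, and so is split injective. Its cokernel is stably free. Cancelling $P^0$ and adding a free acyclic complex gives a complex of two free modules. Their ranks differ by one, by Tate's Euler characteristic formula, since $V$ is odd.
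\end{proof}

Let $\delta\in R^{m+1}$ be the vector whose $i$-th coordinate is $(-1)^i$ times the minor of $\partial$ obtained by omitting column $i$. By Cramer's rule, $\delta$ lies in $\ker\partial=e_\eta H^1(C(V))$. Put
\[ \calE_N=\prod_{\ell\mid N}\bigl(1-a_\ell\,\ell^{-1}\sigma_\ell^{-1}\bigr)\in\Lambda_A. \]
Each $\sigma_\ell$ has infinite order, so every specialization of $\calE_N$ is a non-zero-divisor.

\begin{proposition}\label{prop:d}
After shrinking $U$, we have $\delta=\calE_N\bd$ for some $\bd\in\ker\partial$. For every $y\in\Ucl$,
\[ R_y\cdot\bd(y)=\ch\bigl(e_\eta\bH^2(f_y)\bigr)\cdot e_\eta\bH^1(f_y). \]
\end{proposition}

\begin{proof}
Fix $y\in\Ucl$ and put $g=f_y$. Consider the localization sequence comparing cohomology over $\ZZ[1/p]$ and $\ZZ[1/Np]$. Its terms at $\ell\mid N$ are the kernel and cokernel of $\mathrm{Frob}_\ell-1$ on $(V_g)_{I_\ell}(-1)\otimes\Lambda_{L_y}$. Up to sign, this map has determinant $1-a_\ell(g)\ell^{-1}\sigma_\ell^{-1}$, so it is injective. Since $\ZZ[1/p]$ has $p$-cohomological dimension $2$, we obtain
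\[ H^1(C(V_g))=\bH^1(g),\qquad \ch H^2(C(V_g))=\calE_N(y)\cdot\ch\bH^2(g). \]

By Theorem \ref{thm:kato}, the cokernel of $\partial(y)$ is torsion, so $\partial(y)$ has rank $m$. Put it in Smith normal form over $R_y$. One sees that $\delta(y)$ is a generator of $\ker\partial(y)$ multiplied by the product of the elementary divisors. That product generates the characteristic ideal of the cokernel. Hence
\[ R_y\cdot\delta(y)=\calE_N(y)\cdot\ch\bigl(e_\eta\bH^2(g)\bigr)\cdot e_\eta\bH^1(g). \]
In particular $\calE_N(y)$ divides every coordinate of $\delta(y)$. This holds for all $y\in\Ucl$, so Lemma \ref{lem:division}(ii) shows that $\calE_N$ divides $\delta$. Cancelling $\calE_N(y)$ in the last display finishes the proof.
\end{proof}

\begin{note}\label{note:line}
As $\partial(x)$ has rank $m$, so does $\partial$, and $\ker\partial$ is torsion-free of rank one. The line $R\delta$ is the image of $\det^{-1}e_\eta C(V)$ under the canonical identification of its generic fibre with $\ker\partial\otimes\operatorname{Frac}R$. So $R\bd$ does not depend on the choice of $\partial$.
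\end{note}

\subsection{Constancy of the defect}

\begin{theorem}\label{thm:constant}
After shrinking $U$, the following hold.
\begin{itemize}
\item[(i)] There is a class $\bz\in e_\eta H^1(C(V))$ with $\calE\bz=e_\eta\tilde\bz$, and $\bz(y)$ generates $e_\eta Z(f_y)$ for every $y\in\Ucl$.
\item[(ii)] We have $\bz=u\bd$ with $u=\varpi^\mu vQ$, where $\mu\in\ZZ$, $v\in A^\circ[[T]]^\times$, and $Q$ is a distinguished polynomial of degree $d_\eta(f)$.
\item[(iii)] We have $d_\eta(f_y)=d_\eta(f)$ for every $y\in\Ucl$.
\end{itemize}
\end{theorem}

\begin{proof}
View $e_\eta\tilde\bz$ as a vector in $\ker\partial\subset R^{m+1}$. By Theorem \ref{thm:BB}, its specialization at each $y\in\Ucl$ is divisible by $\calE(y)$. Applying Lemma \ref{lem:division} to each coordinate gives a vector $\bz\in\ker\partial$ with $\calE\bz=e_\eta\tilde\bz$ and $\bz(y)=e_\eta\bz_{\gamma_y}$.

The vectors $\bz(x)$ and $\bd(x)$ are non-zero: the first by Theorems \ref{thm:kato} and \ref{thm:BB}, and the second by Proposition \ref{prop:d}. They lie in the rank one module $\ker\partial(x)$, so there is an index $i$ for which both coordinates $\bz_i(x)$ and $\bd_i(x)$ are non-zero. By Lemma \ref{lem:division}(i), we may assume that $\bz_i(y)$ and $\bd_i(y)$ are non-zero for all $y\in U$. In particular $\bz(y)\ne0$ for $y\in\Ucl$, which proves (i).

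For $y\in\Ucl$ we now have
\[ R_y\cdot\bz(y)=\ch\Bigl(e_\eta\bigl(\bH^1(f_y)/Z(f_y)\bigr)\Bigr)\cdot e_\eta\bH^1(f_y). \]
Compare this with Proposition \ref{prop:d}. Kato's divisibility gives
\begin{equation}\label{eq:uy}
\bz(y)=u_y\,\bd(y),\qquad u_y\in R_y,\qquad \dim_{L_y}R_y/(u_y)=d_\eta(f_y).
\end{equation}
Thus $\bd_i(y)$ divides $\bz_i(y)$ for all $y\in\Ucl$, and Lemma \ref{lem:division}(ii) gives $\bz_i=u\bd_i$ with $u\in R$. Since $\ker\partial$ has rank one and $\bd_i\ne0$, it follows that $\bz=u\bd$. Hence $u(y)=u_y$ for $y\in\Ucl$.

Finally, $u(x)\ne0$, so Lemma \ref{lem:division}(i) gives $u=\varpi^\mu vQ$ on a smaller disc. By \eqref{eq:uy}, we have $d_\eta(f_y)=\deg Q$ for all $y\in\Ucl$, including $y=x$. This proves (ii) and (iii).
\end{proof}

From now on, $\bz$, $\bd$ and $u$ denote the sums of these elements over all $\eta$.

\section{Critical-slope main conjectures}

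Let $\calR_A$ be the Robba ring over $A$, in the variable $\pi$. Let $\calR_A^+$ be its subring of power series, and put $t=\log(1+\pi)$. Let $D=\calR_A\cdot w$ be the $(\varphi,\Gamma)$-module in which $w$ is fixed by $\Gamma$ and $\varphi(w)=\bb^{-1}w$. Pairing with the vector $\nu$ of \S\ref{sect:eigencurve} gives a morphism $\Drig(V)\to D$.

The unit $\bb$ has constant absolute value on $U$, so $\bb-p^j$ is a unit for all but at most one integer $j$. Since $\beta\notin p^\ZZ$, we may shrink $U$ so that it is a unit for every $j$. The following lemma is then standard; we recall the argument.

\begin{lemma}\label{lem:coleman}
The map $\psi-1$ is surjective on $D$, and $1-\varphi$ induces an isomorphism
\[ D^{\psi=1}\longrightarrow(\calR_A^+)^{\psi=0}\,w\cong\calH_A. \]
\end{lemma}

\begin{proof}
In the basis $w$, the two operators are $\bb\psi-1$ and $1-\bb^{-1}\varphi$.

The Colmez transform identifies $\calR_A/\calR_A^+$ with the locally analytic functions $h\colon\Zp\to A$, with $\psi h(z)=h(pz)$. On constants, $\bb\psi-1$ is the unit $\bb-1$. On functions vanishing at $0$, the series $\sum(\bb\psi)^i$ converges. So $\bb\psi-1$ is bijective on $\calR_A/\calR_A^+$.

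Next choose an integer $n>v_p(\beta)$, and write $\calR_A^+=\bigoplus_{j<n}At^j\oplus\pi^n\calR_A^+$. On $At^j$, the operator $1-\bb^{-1}\varphi$ is the unit $1-\bb^{-1}p^j$. On the last summand $\sum(\bb^{-1}\varphi)^i$ converges, because $|\varphi^i(\pi)|=O(p^{-i})$ on each closed disc of radius less than $1$. So $1-\bb^{-1}\varphi$ is bijective on $\calR_A^+$.

The lemma follows from the identity $\bb\psi-1=\bb\psi\circ(1-\bb^{-1}\varphi)$, the surjectivity of $\psi$ on $\calR_A^+$, and the Mellin isomorphism $\calH_A\cong(\calR_A^+)^{\psi=0}$.
\end{proof}

By \cite[\S4.4]{KPX}, the local Iwasawa cohomology of $V$ at $p$, with scalars extended to $\calH_A$, is computed by $\psi-1$ on $\Drig(V)$, placed in degrees $1$ and $2$. Localization at $p$, the map to $D$, and Lemma \ref{lem:coleman} therefore give a morphism in the derived category
\[ \Col\colon C(V)\otimes^{\mathbf L}_{\Lambda_A}\calH_A\longrightarrow\calH_A[-1]. \]
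On $H^1$, it is Perrin-Riou's regulator paired with $\nu$.

\begin{definition}
The \emph{two-variable $p$-adic $L$-function} is $L_p=\Col(\bz)\in\calH_A$. We write $\sum_{i\ge0}L^{[i]}X^i$ for its expansion at $x$, with $L^{[i]}\in\calH_L$.

The \emph{Selmer complex} $\Sel(V)$ is the mapping fibre of $\Col$. For an ideal $I\subset A$, we write $\Sel(V/I)$ for its derived base change to $\calH_A/I\calH_A$.
\end{definition}

At $y\in\Ucl$, the function $L_p(y)$ is Kato's $p$-adic $L$-function for $f_y$ and the root $\bb(y)$. At a critical CM point, $L^{[0]}$ is thus the function computed in \cite{LLZ}. When $e=2$, the class of $L_p$ modulo $X^2$ is the thick $p$-adic $L$-function of \cite{BB}, apart from their Euler factors at $N$. It is compared with Bella\"iche's in \cite[Proposition 2.32]{BB}.

Our Selmer complex imposes no condition at the primes dividing $N$, which accounts for the factor $\calE_N$ below. It is formed on the side of the zeta element, whereas that of \cite{BB} is formed on the Tate dual. By the base change theorems of \cite{KPX,Pot}, applying the construction directly to $V/IV$ also gives $\Sel(V/I)$.

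On the $\eta$-component, represent $C(V)$ as in Proposition \ref{prop:complex}. Its terms are free, so $\Col$ is represented by a row vector $c$ of length $m+1$. Then $e_\eta\Sel(V)$ is the complex, in degrees $1$ and $2$, given by the square matrix
\[ M=\begin{pmatrix}\partial\\ c\end{pmatrix}. \]
Expanding along the last row gives
\begin{equation}\label{eq:det}
\det M=\pm\,c\cdot\delta=\pm\,e_\eta\,\calE_N\Col(\bd).
\end{equation}

\begin{definition}
The \emph{algebraic $p$-adic $L$-function} $\Lalg\in\calH_A$ is the element whose $\eta$-components are the $\calE_N^{-1}\det M$.
\end{definition}

Its definition does not involve Kato's classes. By Note \ref{note:line}, it is well defined up to $\Lambda_A^\times$. Modulo $X^n$, it is therefore well defined up to a unit of $\Lambda_L[X]/X^n$. For $n\ge2$ this is finer information than the ideal it generates in $\calH_L[X]/X^n$, because the latter ring has unbounded units $1+hX$.

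\begin{theorem}\label{thm:equivalence}
Let $(f,\beta)$ be as in \S\ref{sect:eigencurve}. For $U$ small enough, we have $L_p\in\Lambda_A\cdot\Lalg$, and the following are equivalent:
\begin{itemize}
\item[(i)] Kato's main conjecture holds for $f$;
\item[(ii)] it holds for $f_y$ for some $y\in\Ucl$;
\item[(iii)] it holds for $f_y$ for every $y\in\Ucl$;
\item[(iv)] $\Lambda_A\cdot L_p=\Lambda_A\cdot\Lalg$.
\end{itemize}
If they hold, then for every ideal $I\subset A$,
\[ \Fitt_{\calH_A/I\calH_A}H^2\bigl(\Sel(V/I)\bigr)=\bigl(\calE_N L_p\bmod I\bigr). \]
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Theorem \ref{thm:constant}(iii). By \eqref{eq:det}, we may choose signs so that $\Lalg=\Col(\bd)$. Applying $\Col$ to $\bz=u\bd$ gives
\begin{equation}\label{eq:Lp}
L_p=u\cdot\Lalg.
\end{equation}
By Theorem \ref{thm:constant}(ii), condition (i) holds if and only if $u\in\Lambda_A^\times$. So (i) implies (iv).

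For the converse, it suffices by \eqref{eq:Lp} to show that $e_\eta L_p\ne0$ for all $\eta$. Choose $y\in\Ucl$ of weight $k_y>\max(3,v_p(\beta)+1)$. Let $\chi$ be a ramified Dirichlet character of $p$-power conductor. By Kato's explicit reciprocity law \cite[Theorem 16.6]{Kato}, one of the values of $L_p(y)$ is a non-zero multiple of $L(f_y,\chi,k_y-1)$. This is given by an absolutely convergent Euler product, so it is non-zero. As $\chi$ varies, these values meet every component $\eta$, as required.

Finally, $e_\eta H^2(\Sel(V/I))$ is the cokernel of the square matrix $M\bmod I$. Its Fitting ideal is generated by $\det M\bmod I$, and the last assertion follows from (iv).
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a CM newform of weight $k\ge2$ and level $N$. Let $p\nmid N$ be an odd prime split in the CM field, and $x$ the critical-slope refinement of $f$. Then, on some disc $U$ about $x$ in the eigencurve,
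\[ \Lambda_A\cdot L_p=\Lambda_A\cdot\Lalg. \]
For every $n\ge1$, the element
\[ L^{[0]}+L^{[1]}X+\dots+L^{[n-1]}X^{n-1} \]
equals $\Lalg\bmod X^n$ up to a unit of $\Lambda_L[X]/X^n$. Its product with $\calE_N$ generates the Fitting ideal of $H^2(\Sel(V/X^n))$.
\end{theorem}

\begin{proof}
The form $f$ is ordinary, so the hypotheses of \S\ref{sect:eigencurve} hold. Theorem \ref{thm:rubin} gives condition (i) of Theorem \ref{thm:equivalence}. Now use (iv), and take $I=(X^n)$.
\end{proof}

The case $n=e$ is the thick main conjecture, in the form described in the introduction. Should a $\theta$-critical newform without CM exist, Theorem \ref{thm:equivalence} gives the same conclusions for it as soon as its ordinary main conjecture is known.

\begin{corollary}\label{cor:nonCM}
Let $f$ and $p$ be as in Theorem \ref{thm:main}, and let $s\ge1$. There are infinitely many non-CM newforms $g$ of level $N$ such that
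\[ v_p(a_p(g))=k-1,\qquad a_\ell(g)\equiv a_\ell(f)\bmod p^s\quad\text{for all primes }\ell\ne p, \]
and Kato's main conjecture holds for $g$.
\end{corollary}

\begin{proof}
Take $U$ as in Theorem \ref{thm:main} and increase $r$ by $s$. Since each $a_\ell$ was in $A^\circ$, we then have $a_\ell(y)\equiv a_\ell(x)\bmod p^s$ on $U$.

All but finitely many $y\in\Ucl$ have weight $k_y>2k-1$. For these, the roots of the Hecke polynomial of $f_y$ have valuations $k-1<k_y-k$, so $v_p(a_p(f_y))=k-1$. For a CM form of level prime to $p$, the coefficient $a_p$ is zero or a unit. Hence these $f_y$ do not have CM. They satisfy Kato's main conjecture by Theorem \ref{thm:equivalence}(iii).
\end{proof}

\begin{note}
The forms in Corollary \ref{cor:nonCM} are residually dihedral or residually reducible. Inverting $p$ loses only one integer for each $\eta$, namely the exponent $\mu$ in Theorem \ref{thm:constant}(ii), and this can be read off at $x$. So if $\bz$ and $\bd$ are normalized to agree at $x$ up to $\calO[[\Gamma]]^\times$, then $L_p$ and $\Lalg$ agree up to $A^\circ[[\Gamma]]^\times$ on a small enough disc.
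\end{note}

\end{document}
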